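# Holographic Renormalization Group Flows: Heat Flow and a c-Theorem for the Stress Tensor Correlator

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the canonical c-function, which is read off from the spin-two part of the stress tensor two-point function, decreases with distance along holographic renormalization group flows obeying the null energy condition. This answers a question of Porrati and Starinets. The boundary dimension is any $d\ge 3$. The bulk may be a domain wall or a smooth Poincaré invariant solution in any higher dimension, and no consistent truncation, internal symmetry or radial foliation is needed. The decrease is strict unless the background is a warped anti-de Sitter vacuum. The function interpolates between the ultraviolet central charge and the sum of the central charges of the infrared throats.

The proof rests on a differential Harnack inequality for weighted manifolds of negative effective dimension, which anti-de Sitter space saturates.

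## 1. Introduction

Zamolodchikov's c-function [1] is built from the two-point function of the stress tensor, so it is an observable at every scale. The holographic c-function of Freedman, Gubser, Pilch and Warner [2], found independently in [3], is of a different kind. For a domain wall $ds^2=e^{2A(r)}dx^2+dr^2$ in $d+1$ dimensions, the null energy condition gives $A''\le 0$, and so $1/A'^{\,d-1}$ decreases toward the infrared. This result has two limitations. The function depends on a bulk coordinate, and has a scheme-independent meaning in the field theory only at fixed points. Also, a ten- or eleven-dimensional flow must first be reduced to a domain wall, which is often impossible.

Our aim is to remove both limitations. We show that the null energy condition in the full bulk spacetime makes the *canonical* c-function $c(x)$ a decreasing function of the boundary distance $x$. This function is defined by $\langle T(x)T(0)\rangle$ alone.

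The canonical c-function was computed holographically in [4]. Porrati and Starinets [5] asked whether $A''\le0$ forces it to be monotonic for five-dimensional domain walls. They found that it is monotonic in three solvable flows, but they also found a counterexample to the stronger property from which they had hoped to derive this. To our knowledge the question has remained open. Unitarity alone cannot settle it, since the spin-two central charge increases along some field theory flows [6,7].

Other extensions of [2] cover higher curvature gravity [8], null congruences [9] and entanglement entropy [10,11]. For $d=3,4$ the inequality between the endpoints also follows from field theory [12,13], once the duality is granted. For flows with no domain wall description, the closest work is that of Jokela et al. [14]. They define a c-function from a radial foliation of the higher-dimensional geometry and test it on the Klebanov–Murugan flow [15], where they establish monotonicity at leading order in the ultraviolet expansion. Our function is different from theirs. It needs no foliation, and we prove its monotonicity at all scales.

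We borrow several ingredients. Spin-two fluctuations obey a universal wave equation [16,17]. De Luca, De Ponti, Mondino and Tomasiello [18] showed that for warped products the energy condition is a Bakry–Émery curvature bound with negative effective dimension $2-d$, a notion studied in [19,20]. Our strategy follows Li and Yau [21], although their inequality requires positive effective dimension. The change of variable that we use instead of their logarithm is in the spirit of [22,23], and the positive term in our main identity is the analog of the one in Colding's monotonicity formulas [24].

Section 2 defines $c(x)$ and a finer function $C(t)$. Section 3 specifies the geometries. Section 4 proves the Harnack inequality, and section 5 deduces the c-theorem. Section 6 applies it to the flow of [2] and to D3-brane flows, and shows that the natural next strengthening is false. Two appendices contain the analytic estimates.

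We use mostly plus signature and the Einstein frame. The letter $t$ always denotes a Schwinger parameter, $B$ denotes a constant that may change from line to line, and

$$\nu=\frac d2,\qquad \kappa=\frac d2-1>0 .$$

## 2. Field theory motivation

In four dimensions the canonical c-function is defined by [5]

$$\langle T_{\mu\nu}(x)T_{\rho\sigma}(0)\rangle=-\frac1{48\pi^4}\,\Pi^{(2)}_{\mu\nu\rho\sigma}\frac{c(x)}{x^4}+\pi_{\mu\nu}\pi_{\rho\sigma}\frac{f(x)}{x^4},\tag{2.1}$$

where $\pi_{\mu\nu}=\partial_\mu\partial_\nu-\delta_{\mu\nu}\Box$ and $\Pi^{(2)}_{\mu\nu\rho\sigma}=2\pi_{\mu\nu}\pi_{\rho\sigma}-3(\pi_{\mu\rho}\pi_{\nu\sigma}+\pi_{\mu\sigma}\pi_{\nu\rho})$. In any dimension, the Euclidean correlator of one transverse traceless polarization is, up to a constant factor,

$$G(x)=\Box^2\,\frac{c(x)}{x^{2d-4}},\qquad \frac{c(x)}{x^{2d-4}}=\int d\sigma(m^2)\int_0^\infty dt\;\mathcal G_t(x)\,e^{-tm^2}.\tag{2.2}$$

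Here $\mathcal G_t(x)=(4\pi t)^{-\nu}e^{-x^2/4t}$, so the inner integral is the free propagator, and $\sigma$ is a positive Källén–Lehmann measure on $m^2>0$. A radial zero mode of $\Box^2$ would add to $c(x)$ a term that grows at large $x$. A bounded $c(x)$ is therefore fixed by the correlator at separated points. At a fixed point it is the constant central charge.

The same measure defines

$$C(t)\;\propto\; t^{\nu}\int d\sigma(m^2)\,m^2e^{-tm^2},\tag{2.3}$$

which we normalize so that $C=c$ at a fixed point. Insert $e^{-tm^2}=\int_t^\infty m^2e^{-t'm^2}dt'$ in (2.2), integrate over $t$, and put $s=x^2/4t'$. This gives

$$c(x)=\frac{\kappa}{\Gamma(2\kappa)}\int_0^\infty ds\;s^{\kappa-1}\,\Gamma(\kappa,s)\;C\!\left(\frac{x^2}{4s}\right),\tag{2.4}$$

where $\Gamma(\kappa,s)$ is the upper incomplete gamma function. The kernel is positive and has unit integral; for $d=4$ it is $e^{-s}$. It therefore suffices to prove that $C(t)$ decreases, and this stronger statement is what we shall establish.

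## 3. Generalities on warped flow geometries

### 3.1. The flow ansatz

Consider Einstein gravity with minimally coupled matter in $D=d+n$ dimensions, $n\ge1$, and a background

$$ds^2=e^{2A(y)}\big(\eta_{\mu\nu}dx^\mu dx^\nu+g_{mn}(y)\,dy^mdy^n\big).\tag{3.1}$$

Here $(Y,g)$ is a smooth connected $n$-manifold without boundary. All lengths and derivatives on $Y$ refer to $g$. Define

$$d\mu=e^{(D-2)A}\,d{\rm vol}_g,\qquad \Delta=\nabla^2+(D-2)\nabla A\cdot\nabla .$$

The operator $\Delta$ is symmetric with respect to $\mu$. A transverse traceless perturbation of $\eta_{\mu\nu}$ obeys $(\Box_x+\Delta)h_{\mu\nu}=0$, whatever the matter content [16,17].

If a null vector projects to a vector $v$ on $Y$, the Weyl transformation law shows that its contraction with the bulk Ricci tensor is $\mathcal R(v,v)$, with $\mathcal R$ given below. The null energy condition is thus

$$\mathcal R_{mn}\equiv R_{mn}(g)-(D-2)\big(\nabla_m\nabla_nA-\nabla_mA\nabla_nA\big)\ \ge\ 0.\tag{NEC}$$

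For $n=1$ this is the condition $A''(r)\le0$ of [2].

A warped $AdS_{d+1}$ vacuum with smooth compact internal space $M$ is a cone,

$$g=dz^2+z^2g_M,\qquad A=A_M-\log z,\qquad d\mu=z^{1-d}\,dz\,d\mu_M ,\tag{3.2}$$

where $A_M$ is a function on $M$ and $d\mu_M=e^{(D-2)A_M}d{\rm vol}_M$. The conformal boundary lies at $z=0$, which we call the tip. For $n=1$, $M$ is a point. We normalize the central charge as

$$c=c_0\,\mu_M(M),\qquad c_0=\frac{\pi}{8G_D}.\tag{3.3}$$

For $d=4$ this is the usual $\pi L^3/8G_5$.

By a *flow* we mean a background (3.1) that satisfies (NEC) and the following two conditions.

**(UV)** $Y$ has an end $U=(0,z_0]\times M$ on which $g$ and $A$ differ from (3.2) by terms whose $j$-th derivatives are $O(z^{\delta-j})$ in the cone metric, for $j=0,1,2$ and some $\delta>0$. We call its central charge $c_{UV}$, and write $Y_\epsilon$ for $Y$ with the part $z<\epsilon$ of $U$ removed.

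**(IR)** Either (a) $Y_\epsilon$ is complete, or (b) $n=1$, $Y$ has finite length, and $\int e^{-dA}dr$ diverges at the infrared end, where $r$ is bulk proper distance.

Case (a) allows smooth caps and any number of throats, which need not be anti-de Sitter. Case (b) allows singular domain walls. Its divergence condition ensures that boundedness selects a unique solution of the wave equation, so that no extra boundary condition is needed to define the correlator. All three examples of [5] satisfy (IR).

### 3.2. The energy condition as a Bochner inequality

The Bochner formula for $\Delta$ reads

$$\tfrac12\Delta|\nabla f|^2-\nabla f\cdot\nabla\Delta f=|\nabla\nabla f|^2-(D-2)(\nabla A\cdot\nabla f)^2+\mathcal R(\nabla f,\nabla f).\tag{3.4}$$

We combine it with the algebraic identity

$$k\alpha^2-(D-2)\beta^2+\frac{\big(k\alpha+(D-2)\beta\big)^2}{D-2-k}=\frac{k(D-2)}{D-2-k}(\alpha+\beta)^2.\tag{3.5}$$

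Taking $k=n$, $\alpha=\nabla^2f/n$ and $\beta=\nabla A\cdot\nabla f$ gives

$$\tfrac12\Delta|\nabla f|^2-\nabla f\cdot\nabla\Delta f=Q(f)-\frac{(\Delta f)^2}{2\kappa},\tag{3.6}$$

$$Q(f)=|\nabla\nabla f-\alpha g|^2+\frac{n(D-2)}{d-2}(\alpha+\beta)^2+\mathcal R(\nabla f,\nabla f)\ \ge\ 0.\tag{3.7}$$

This is the curvature-dimension condition with dimension $2-d$. The last term of (3.6) has the opposite sign to the one used in [21].

### 3.3. A heat problem

Write $\mathcal L=\partial_t-\Delta$, and let $P_t$ be the minimal heat semigroup of $(Y,g,\mu)$. We use the following standard properties [25]. Its kernel is smooth, positive and symmetric, with total mass at most one. For smooth bounded $f\ge0$, $P_tf$ is a smooth solution of the heat equation on $Y\times[0,\infty)$. It lies below every nonnegative supersolution whose initial value is at least $f$.

Our main objects are

$$w=P_t1,\qquad V(t)=\int_Yw\,d\mu .\tag{3.8}$$

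Thus $Y$ starts at unit temperature and cools through the tip, and $V$ is the heat that remains. We shall see that $V$ is proportional to the Laplace transform of $\sigma$.

On the cone (3.2), $w$ is the limit of Dirichlet solutions on annuli. It is therefore radial and scale invariant, so it depends only on $z^2/4t$. The heat equation becomes an ordinary differential equation, with solutions $1$ and $\Phi(z^2/4t)$, where

$$\Phi(u)=\int_0^u\omega(s)\,ds,\qquad \omega(u)=\frac{u^{\kappa}e^{-u}}{\Gamma(\nu)} .\tag{3.9}$$

The initial condition and minimality select $w=\Phi(z^2/4t)$.

For a general flow we need a maximum principle, which is proved in Appendix A.

**Lemma 1.** *Let $v$ be continuous and bounded above on $Y\times[0,T]$, and smooth for $t>0$. Suppose that $v\le0$ at $t=0$, that $\limsup_{z\to0}v\le0$ uniformly in $t$, and that $\mathcal Lv\le Kv$ wherever $v>0$, for a constant $K\ge0$. Then $v\le0$.*

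We also need a superharmonic cutoff at the tip. On $U$ we have $\Delta z^k=k(k-d)z^{k-2}+O(z^{k-2+\delta})$. Fix $0<\gamma<\delta$ and put

$$h_\pm=z^d\mp z^{d+\gamma}.$$

After decreasing $z_0$, both functions are positive and increasing in $z$, and $\Delta h_+\le0\le\Delta h_-$. Let $\chi$ be smooth, concave and nondecreasing, with $\chi(s)=s$ for $s\le\frac12$ and $\chi(s)=1$ for $s\ge2$. For small $\epsilon$ define

$$\chi_\epsilon=\chi(h_+/\epsilon^d),\qquad \varphi_\epsilon=-\Delta\chi_\epsilon ,\tag{3.10}$$

with $\chi_\epsilon=1$ outside $U$. Then $\chi_\epsilon\uparrow1$ as $\epsilon\to0$, while $\varphi_\epsilon$ is supported in $z\le2\epsilon$ and satisfies $0\le\varphi_\epsilon\le B\epsilon^{-2}$.

## 4. A Harnack inequality

Let $\ell(y)$ be the distance from $y$ to the tip.

**Proposition.** *For any flow and any $t>0$ we have $0<w<1$, and the function $u$ defined by $w=\Phi(u)$ satisfies*

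$$\partial_tu+|\nabla u|^2\le0,\qquad \partial_t(tu)\le0,\qquad u\le\frac{\ell^2}{4t}.\tag{4.1}$$

All three are equalities in anti-de Sitter space, where $u=z^2/4t$.

### 4.1. Two identities

Let $w=\Phi(u)$ be any solution of $\mathcal Lw=0$ with values in $(0,1)$. Put

$$q=|\nabla u|^2,\qquad F=\partial_tu+q,\qquad E=\omega(u)F,\qquad J=\omega(u)\,\partial_t(tu).$$

We claim that

$$\mathcal LE=\Big(\frac F\kappa-\frac{2q}{u}\Big)E-2\,\omega\,Q(u),\qquad\qquad \mathcal LJ=E.\tag{4.2}$$

Let $b=-\omega'/\omega=1-\kappa/u$, so that $b'=\kappa/u^2$. The heat equation becomes $\mathcal Lu=-bq$, and hence

$$F=\Delta u+\frac{\kappa q}{u}=\frac{\Delta(u^\nu)}{\nu u^{\kappa}}.\tag{4.3}$$

Set $\mathcal L'=\mathcal L+2b\,\nabla u\cdot\nabla$. Differentiating $\mathcal Lu=-bq$ and using (3.6), we find

$$\mathcal L'\partial_tu=-b'q\,\partial_tu,\qquad \mathcal L'q=-2Q(u)+\frac{(\Delta u)^2}{\kappa}-2b'q^2 .$$

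Add these and substitute $\Delta u=F-\kappa q/u$ and $\partial_tu=F-q$. The terms in $q^2$ cancel, which is the reason for choosing the variable $u$. What remains is

$$\mathcal L'F=\Big(\frac F\kappa-\frac{2q}u-b'q\Big)F-2Q(u).$$

Since $\omega''=(b^2-b')\omega$, we have $\mathcal L\omega=b'q\,\omega$. Therefore $\mathcal L(\omega F)=\omega\,\mathcal L'F+b'q\,\omega F$, which gives the first identity.

For the second, write $J=t\,\partial_tw+u\omega$. The first term has $\mathcal L(t\,\partial_tw)=\omega\,\partial_tu$. As a function of $w$, the product $u\omega$ has first derivative $\nu-u$ and second derivative $-1/\omega$. Hence $\mathcal L(u\omega)=|\nabla w|^2/\omega=\omega q$, and the sum is $E$.

### 4.2. Proof of the inequality

The first identity in (4.2) can propagate the sign of $E$, but only from regular initial data that already have that sign. Fix a small $\epsilon_0$ and define

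$$f_\lambda=\Phi\big(\lambda\,\chi_{\epsilon_0}^{1/\nu}\big),\qquad w_\lambda=P_tf_\lambda=\Phi(u_\lambda).\tag{4.4}$$

As $\lambda\to\infty$ we have $f_\lambda\uparrow1$, and so $w_\lambda\uparrow w$. Appendix B proves the following bounds.

**Lemma 2.** *Fix $\lambda$ and $T$. On $Y\times[0,T]$,*

$$B^{-1}\chi_{\epsilon_0}\le w_\lambda\le f_\lambda,\qquad -B\le\partial_tw_\lambda\le0,\qquad |\nabla w_\lambda|\le B,$$

*and $|\nabla w_\lambda|\le Bz^{d-1}$ near the tip.*

It follows that $u_\lambda$ is comparable to $z^2$ near the tip, and elsewhere stays in a compact subset of $(0,\infty)$. Thus $q_\lambda=|\nabla w_\lambda|^2/\omega^2$ is bounded, and it is $O(z^2)$ near the tip.

Since $\partial_tu_\lambda\le0$, we have $F_\lambda\le q_\lambda$ and $E_\lambda\le\omega q_\lambda$. The last quantity is bounded, and it is $O(z^d)$ near the tip. Wherever $E_\lambda>0$, (4.2) gives

$$\mathcal LE_\lambda\le\kappa^{-1}(\sup q_\lambda)\,E_\lambda .$$

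At $t=0$ the function $u_\lambda^\nu=\lambda^\nu\chi_{\epsilon_0}$ is superharmonic, so $E_\lambda\le0$ by (4.3). Lemma 1 now gives $E_\lambda\le0$ for all $t$.

Along any path $y(s)$, $0\le s\le t$, this implies

$$\frac{d}{ds}\,u_\lambda(y(s),s)\le-|\nabla u_\lambda|^2+|\nabla u_\lambda|\,|\dot y|\le\tfrac14|\dot y|^2 .$$

Take paths of constant speed and move the starting point to the tip, where $u_\lambda(\cdot,0)\to0$. We obtain $u_\lambda\le\ell^2/4t$, uniformly in $\lambda$. Hence $w<1$. By interior parabolic regularity $u_\lambda\to u$ locally with all derivatives for $t>0$. This proves the first and third inequalities in (4.1).

For the second, let $j_\lambda\ge0$ be the initial value of $J_\lambda$, which is $u_\lambda\omega(u_\lambda)$ at $t=0$. The function $v=J_\lambda-P_tj_\lambda$ vanishes initially and has $\mathcal Lv=E_\lambda\le0$. It is bounded above by $u_\lambda\omega(u_\lambda)$, which is bounded and is $O(z^d)$ at the tip. Lemma 1 gives $J_\lambda\le P_tj_\lambda$. As $\lambda\to\infty$, the functions $j_\lambda$ are uniformly bounded and tend to zero pointwise. So $P_tj_\lambda\to0$, and $J\le0$. $\square$

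## 5. A c-theorem

**Theorem.** *Let $d\ge3$, and let the background (3.1) satisfy (NEC), (UV) and (IR).*

*(i) The functions $C(t)$ and $c(x)$ are positive and strictly decreasing, unless the background is a warped anti-de Sitter vacuum (3.2), in which case they are constant.*

*(ii) Both tend to $c_{UV}$ at short distances.*

*(iii) Suppose that $Y$ consists of $U$, a compact set, and finitely many throats $[z_i,\infty)\times M_i$. Suppose that on each throat $g$ and $A$ differ from a vacuum (3.2) of central charge $c_i$ by terms whose $j$-th derivatives are $o(z^{-j})$, $j\le2$. Then both functions tend to $\sum_ic_i$ at long distances. They tend to zero if there are no throats, and also in case (b) of (IR).*

In particular, $c_{UV}>\sum_ic_i$ for every nontrivial flow of this kind.

### 5.1. The correlator

By (4.1),

$$w\le\Phi(\ell^2/4t)\le B\,\ell^{\,d}\,t^{-\nu}.\tag{5.1}$$

Near the tip $\ell\le Bz$, and Appendix A shows that $\mu(Y_\epsilon)<\infty$. So $V(t)$ is finite, and it tends to zero as $t\to\infty$ by dominated convergence. Symmetry of the kernel gives $V(2s+t)=\langle w(s),P_tw(s)\rangle_{L^2(\mu)}$. By the spectral theorem, $V$ is the Laplace transform of a positive measure on $m^2>0$. In particular it is real analytic, and $V'<0$.

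We next identify $-V'$ with the flux of $w$ through the tip. We have

$$\chi_\epsilon-P_t\chi_\epsilon=\int_0^tP_s\varphi_\epsilon\,ds .$$

Indeed, both sides are bounded solutions of $\mathcal Lv=\varphi_\epsilon$ that vanish initially. Both vanish at the tip, because $P_t\chi_\epsilon\le\chi_\epsilon$ and $P_s\varphi_\epsilon\le(\sup\varphi_\epsilon)\,w(s)$. So they agree by Lemma 1. Pairing with an integrable $f\ge0$ gives

$$\int\chi_\epsilon\,(f-P_tf)\,d\mu=\int_0^tds\int\varphi_\epsilon\,P_sf\,d\mu .\tag{5.2}$$

Take $f$ to be $w$ at a positive time. Then $\int\chi_\epsilon w\,d\mu$ has $t$-derivative $-\int\varphi_\epsilon w\,d\mu$, and it is convex because $w$ decreases with $t$. These convex functions converge to the smooth function $V$, so their derivatives converge too:

$$-V'(t)=\lim_{\epsilon\to0}\int\varphi_\epsilon\,w\,d\mu .\tag{5.3}$$

By (5.1), the integrals on the right are at most $Bt^{-\nu}$, uniformly in $\epsilon$.

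Now apply the holographic prescription [26,27]. At Euclidean momentum $p\neq0$, the function

$$\psi_p=1-p^2\int_0^\infty dt\,e^{-p^2t}\,w$$

is bounded, solves $\Delta\psi_p=p^2\psi_p$, and tends to $1$ at the tip. It is the only such function. If $\psi$ were the difference of two of them, Lemma 1 applied to $\pm e^{p^2t}\psi-\sup|\psi|$ would force $\psi=0$.

For $x\ne0$ the bulk-to-boundary propagator is therefore $\Psi=\int dt\,(\partial_t\mathcal G_t)\,w$. The correlator is the flux of $\nabla\Psi$ through the tip, times a constant that depends only on $d$ and $G_D$. The integral $\int\varphi_\epsilon\Psi\,d\mu=\int\nabla\chi_\epsilon\cdot\nabla\Psi\,d\mu$ is this flux averaged over cutoff surfaces in $z\le2\epsilon$. By (5.3) and dominated convergence,

$$G(x)\;\propto\;-\int_0^\infty dt\,(\partial_t\mathcal G_t)\,V'=\Box^2\int_0^\infty dt\,\mathcal G_t(x)\,V(t).$$

Comparison with (2.2) shows that $V$ is proportional to the Laplace transform of $\sigma$. On the cone the flux of $w$ is $2\mu_M(M)/\big((4t)^\nu\Gamma(\nu)\big)$, which fixes the normalization:

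$$C(t)=-\tfrac12\,c_0\,\Gamma(\nu)\,(4t)^\nu\,V'(t).\tag{5.4}$$

### 5.2. Monotonicity

Fix $t$. On the support of $\varphi_\epsilon$ we have $u=O(\epsilon^2)$, and so $w=u^\nu\big(1+O(\epsilon^2)\big)/\Gamma(\nu+1)$. Equations (5.3) and (5.4) become

$$C(t)=\frac{c_0}{d}\,\lim_{\epsilon\to0}\int\varphi_\epsilon\,(4tu)^\nu\,d\mu .\tag{5.5}$$

The weight $\varphi_\epsilon$ is nonnegative and independent of $t$, and $tu$ is nonincreasing by (4.1). Hence $C$ is nonincreasing.

To decide when it is constant, take $t_1<t_2$ and a smooth compactly supported $f$ with $0\le f\le-J(t_1)$. By (4.1) and (4.2), $-J$ is a nonnegative supersolution, so $-J(t)\ge P_{t-t_1}f$ for $t\ge t_1$. Consequently

$$-\partial_t(tu)^\nu=-\Gamma(\nu+1)\,t^\kappa e^uJ\ \ge\ \Gamma(\nu+1)\,t_1^\kappa\,P_{t-t_1}f .$$

Integrate over $t$, insert the result in (5.5), and use (5.2). This gives

$$C(t_1)-C(t_2)\ \ge\ \tfrac12\,c_0\,4^\nu\,\Gamma(\nu)\,t_1^\kappa\int f\,\big(1-w(t_2-t_1)\big)\,d\mu .\tag{5.6}$$

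Since $w<1$, a constant $C$ requires $J\equiv0$. Then (4.2) gives $E\equiv0$ and $Q(u)\equiv0$.

From $J=0$ we have $u=\phi(y)/4t$, and from $E=0$ we have $|\nabla\phi|^2=4\phi$. The vanishing of (3.7) gives $\nabla\nabla\phi=\alpha g$ and $\nabla A\cdot\nabla\phi=-\alpha$. Differentiating $|\nabla\phi|^2=4\phi$ shows that $\alpha=2$.

Put $z=\sqrt\phi$. Then $|\nabla z|=1$, the vector field $z\partial_z=\frac12\nabla\phi$ rescales $g$ with weight two, and $z\partial_zA=-1$. By (IR) and the bound $z\le\ell$, the gradient lines of $z$ run from the tip to $z=\infty$. This is the cone (3.2).

In every other case $C$ is nonconstant, nonincreasing and analytic, so it is strictly decreasing. By (2.4) the same holds for $c(x)$. This proves (i).

### 5.3. The endpoints

Since $V(\infty)=0$, (5.4) implies

$$\tfrac12\,c_0\,\kappa\,4^\nu\,\Gamma(\nu)\;t^\kappa V(t)=\kappa\int_1^\infty s^{-\nu}\,C(st)\,ds .\tag{5.7}$$

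The right side has the same limits as the monotonic function $C$, and by (2.4) so does $c(x)$. It remains to find the limits of $t^\kappa V$.

Consider the end $U$ as $t\to0$, or a throat as $t\to\infty$, and put $z=\sqrt t\,\zeta$. The measure $t^\kappa d\mu$ tends to $\zeta^{1-d}d\zeta\,d\mu_M$, and it is bounded by a multiple of that measure. We claim that $w\to\Phi(\zeta^2/4)$ at fixed $\zeta$.

The upper bound follows from (5.1), since radial paths give $\ell\le z(1+o(1))$. For the lower bound, rescale lengths by $\sqrt t$ and time by $t$. The rescaled functions lie between $0$ and $1$, have initial value $1$, and solve equations whose coefficients converge locally to those of the cone. By local parabolic estimates, every sequence has a subsequence converging to a nonnegative solution on the cone with initial value $1$. That solution lies above the minimal one found in section 3.3, which proves the claim.

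The bound $w\le\Phi(B\zeta^2)$ is integrable against $\zeta^{1-d}d\zeta$. By dominated convergence, the end contributes to (5.7) exactly what the corresponding cone does, namely its central charge.

As $t\to0$, the complement of $U$ contributes at most $t^\kappa\mu(Y_{z_0})$ to $t^\kappa V$, and this tends to zero. As $t\to\infty$, the complement of the throats contributes $O(1/t)$ by (5.1), since $\int\ell^d d\mu$ is finite there. In case (b) that last estimate applies to all of $Y$. This proves (ii) and (iii). $\square$

The theorem concerns classical two-derivative gravity. For $n>1$ it does not cover singular sources at finite distance in $Y$, such as orientifold planes. The proof also needs $\kappa>0$; in two dimensions a c-function built from $\langle TT\rangle$ is already supplied by [1].

## 6. Supersymmetric flows

### 6.1. The mass deformation of $\mathcal N=4$ Yang–Mills theory

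The kink of [2] describes the flow produced by giving a mass to one adjoint chiral superfield. It satisfies $A''=-\frac23\sum_j(d\varphi_j/dr)^2$, where $\varphi_j$ are the supergravity scalars, and these approach their critical values exponentially in $r$ at both ends. All the hypotheses therefore hold with $n=1$.

The canonical c-function of this gauge theory thus decreases strictly from $N^2/4$ to $27N^2/128$. The kink was constructed numerically in [2], but the conclusion needs neither its profile nor a solution of its wave equation.

### 6.2. Flows without a domain wall description

Let $(X,g_X)$ be a smooth Calabi–Yau threefold that approaches the cone over $M$ with power law corrections. Place stacks of $N_i$ D3-branes at finitely many points of $X$, and let $N=\sum_iN_i$. The metric is

$$ds^2=H^{-1/2}dx^2+H^{1/2}g_X ,$$

where $H$ is harmonic, has poles at the stacks, and decays at infinity. Here $Y$ is $X$ with the points removed, $g=Hg_X$, and $d\mu=H\,d{\rm vol}_X$. The stress tensor of the five-form obeys the null energy condition.

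Infinity in $X$ is the tip, with $c_{UV}=\pi^3N^2/4{\rm Vol}(M)$ [28]. Each stack opens an $AdS_5\times S^5$ throat. For any positions of the stacks, then, $c(x)$ decreases strictly between the values

$$c(0)=\frac{\pi^3N^2}{4\,{\rm Vol}(M)},\qquad c(\infty)=\frac14\sum_iN_i^2 ,$$

apart from the conformal case of a single stack in flat space. For one stack the inequality between the endpoints reads ${\rm Vol}(M)\le\pi^3$. This is Bishop's volume bound, which provides a check.

One stack on the resolved conifold gives the Klebanov–Murugan flow [15], and $c(x)$ decreases at all scales from $27N^2/64$ to $N^2/4$. With several stacks the geometry branches, and the theorem applies without change.

### 6.3. A solvable example

For the four-dimensional distribution of D3-branes on the Coulomb branch, equation (44) of [5] gives, in suitable units,

$$c(x)=\tfrac12N^2x^3\sum_{l\ge1}(2l+1)\sqrt{l(l+1)}\;K_1\big(2\sqrt{l(l+1)}\,x\big).$$

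Under (2.4), a term $t^2e^{-tm^2}$ in $C$ becomes $x^3K_1(mx)/4m$. Setting $\tau=4t$, we find

$$C=-\tfrac14N^2\tau^2Z'(\tau),\qquad Z(\tau)=\sum_{l\ge0}(2l+1)\,e^{-\tau l(l+1)} .$$

The function $Z$ is the heat trace of the two-sphere, with expansion $\frac1\tau+\frac13+\frac{\tau}{15}+\frac{4\tau^2}{315}+\dots$. Hence

$$C=\frac{N^2}4\Big(1-\frac{\tau^2}{15}-\frac{8\tau^3}{315}+\dots\Big),$$

which decreases, as the theorem requires.

One might try to strengthen the theorem by inserting a further factor of $tm^2$ in (2.3). In this example that gives

$$C-\frac t2\frac{dC}{dt}=\frac{N^2}4\Big(1+\frac{4\tau^3}{315}+\dots\Big),$$

which rises before it falls to zero. So $m^2$ is the highest integer power of $m^2$ in (2.3) for which the theorem holds. The function $x^8G(x)$ is a positive average of this last quantity, which accounts for the non-monotonicity of $x^8G(x)$ found in [5].

## Appendix A. The infrared region and the maximum principle

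We first show that $\mu(Y_\epsilon)<\infty$. We also construct Lipschitz cutoffs $\eta_j\uparrow1$, equal to $1$ on $U$ for large $j$, whose supports meet $Y_\epsilon$ in compact sets, and which satisfy

$$\int|\nabla\eta_j|^2d\mu\to0 .\tag{A.1}$$

*Case (a).* The argument is the usual focusing argument, as in [20]. Take $\epsilon$ small, and let $\rho$ be the distance in $Y_\epsilon$ from $\Sigma=\{z=\epsilon\}$. By completeness, every point is reached from $\Sigma$ by a minimizing normal geodesic. Away from the cut locus, which has measure zero, write $d\mu=\mathcal J\,d\rho\,d\mu_\Sigma$ and $\theta=\partial_\rho\log\mathcal J=\Delta\rho$.

By (UV), $\theta\le-(d-1)/2\epsilon$ on $\Sigma$. The Hessian of $\rho$ has rank at most $n-1$. So (3.4) with $f=\rho$, together with (3.5) for $k=n-1$, gives

$$\partial_\rho\theta\le\frac{\theta^2}{d-1}.$$

Thus $\mathcal J^{-1/(d-1)}$ is convex in $\rho$, and $\mathcal J\le(1+\rho/2\epsilon)^{1-d}$. This is integrable for $d\ge3$, so the volume is finite. The cutoffs $\eta_j=\min\{1,(2-\rho/j)_+\}$ have $|\nabla\eta_j|\le1/j$, and (A.1) follows.

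*Case (b).* Let $s\in(0,s_*)$ be arclength on $Y$, so that $d\mu=e^{(d-1)A}ds$. Condition (NEC) says that $e^{-A}$ is convex in $s$. It increases near the tip, so $A$ decreases everywhere, and the volume of $Y_\epsilon$ is finite. By hypothesis, $h(s)=\int_0^se^{-(d-1)A}ds$ diverges at $s_*$. The cutoffs $\eta_j=\min\{1,(2-h/j)_+\}$ have $\int|\nabla\eta_j|^2d\mu=1/j$.

*Proof of Lemma 1.* For $a>0$ put $f=(e^{-Kt}v-a)_+$. This function is bounded, and it vanishes at $t=0$ and near the tip. Integration by parts gives

$$\frac d{dt}\int\eta_j^2f^2d\mu\le-2\int\eta_j^2|\nabla f|^2d\mu-4\int\eta_jf\,\nabla\eta_j\cdot\nabla f\,d\mu\le2\int f^2|\nabla\eta_j|^2d\mu .$$

Integrate in $t$ and let $j\to\infty$. By (A.1), $f=0$. Since $a$ was arbitrary, $v\le0$. $\square$

## Appendix B. Bounds on the regulated solution

Here we prove Lemma 2, writing $w$ and $f$ for $w_\lambda$ and $f_\lambda$.

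*The upper bound and the time derivative.* The function $\xi\mapsto\Phi(\xi^{1/\nu})$ has derivative $e^{-\xi^{1/\nu}}/\Gamma(\nu+1)$, so it is increasing and concave. Hence $f$ is superharmonic, and $w\le f$ by minimality.

The function $f$ is constant on $Y_{2\epsilon_0}$, and its $j$-th derivatives are $O(z^{d-j})$ at the tip for $j\le2$. So $B=\sup|\Delta f|$ is finite. Lemma 1 applied to $f-Bt-w$ gives $0\le f-P_tf\le Bt$. Apply $P_s$, divide by $t$ and let $t\to0$. The result is $-B\le\partial_tw\le0$.

*The lower bound.* Let $\underline h$ be smooth and positive, equal to $h_-$ for $z\le z_0/3$, and constant on $Y_{z_0/2}$. Choose $a>0$ so small that $a\underline h\le f$ on $Y$, and $a\underline h<w$ on the compact set $\{z_0/3\le z\le z_0/2\}\times[0,T]$. Then $a\underline h-w$ is a subsolution wherever it is positive. Lemma 1 gives $w\ge a\underline h$, and $\underline h$ is comparable to $\chi_{\epsilon_0}$.

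*The gradient near the tip.* On the region $\zeta/2<z<2\zeta$, rescale lengths by $\zeta$ and time by $\zeta^2$. By (UV), the rescaled equation is uniformly parabolic, with coefficients bounded in $C^1$ independently of $\zeta$. The solution $w/\zeta^d$ is bounded, and its initial value is bounded in $C^2$. Local parabolic estimates, valid up to the initial time [29], give $|\nabla w|\le Bz^{d-1}$ for $z\le z_0/2$.

*The gradient in the infrared, case (a).* In the notation of (3.7), $\Delta w=(D-2)(\alpha+\beta)-(d-2)\alpha$. So there is a constant $B_0$, depending only on $d$ and $D$, such that

$$|\nabla\nabla w|^2\le B_0\big(Q(w)+(\Delta w)^2\big).$$

Since $\Delta w=\partial_tw$ is bounded, (3.6) gives

$$\mathcal L|\nabla w|^2\le B_1-\frac2{B_0}|\nabla\nabla w|^2 .$$

Put $v=|\nabla w|^2-B_1t-B_2$, with $B_2$ so large that $v<0$ at $t=0$ and for $z\le z_0/2$. Let $\Theta$ be smooth and convex, zero on $(-\infty,0]$ and positive elsewhere, with $\Theta'\le1$. Then

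$$\frac d{dt}\int\eta_j^2\,\Theta(v)\,d\mu\le\int\Theta'(v)\Big(4\eta_j|\nabla\eta_j||\nabla w||\nabla\nabla w|-\frac2{B_0}\eta_j^2|\nabla\nabla w|^2\Big)d\mu\le\frac{2B_0}{j^2}\int|\nabla w|^2d\mu .\tag{B.1}$$

The heat equation also gives the energy inequality

$$\frac d{dt}\int\eta_j^2w^2d\mu+\int\eta_j^2|\nabla w|^2d\mu\le4\int w^2|\nabla\eta_j|^2d\mu ,$$

in which the boundary term at the tip is $O(z^d)$ and drops out. By (A.1),

$$\int_0^Tdt\int|\nabla w|^2d\mu\le\int f^2d\mu<\infty .$$

Integrating (B.1) in $t$ and letting $j\to\infty$, we conclude that $v\le0$.

*The gradient in the infrared, case (b).* The flux $e^{(d-1)A}\partial_sw$ has $s$-derivative $e^{(d-1)A}\partial_tw$, which is integrable near $s_*$. So the flux has a limit there. That limit is zero, since otherwise $w$ would diverge like $h$. As $A$ is decreasing,

$$|\partial_sw|\le B\,e^{-(d-1)A(s)}\int_s^{s_*}e^{(d-1)A}\,ds'\le Bs_* .\qquad\square$$
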